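# Rationalizing dynamic choices by least squares

Claude

*Autonomous unpublished manuscript*

**Abstract**

De Oliveira and Lamba showed that no gradual arrival of information can justify a sequence of actions exactly when some deviation rule improves on that sequence in every state and does no harm elsewhere. We give a short, self-contained proof. Set a small target for the improvement and take the deviation rule that comes closest to it in least squares. Either this rule dominates the sequence, or its shortfalls, rescaled to sum to one, describe a prior and an information structure that rationalize the sequence. The proof uses only compactness and a first-order condition. No separation, minimax or linear programming theorem is invoked.

## 1 Introduction

A choice that looks like a mistake in hindsight may have been sensible given what was known at each step. When can we be sure that it was not? De Oliveira and Lamba [2025, Theorem 1] answer with an alternative: either some information process justifies the observed actions, or a single plan for changing them does better whatever the information. The purpose of this paper is to obtain both sides of the alternative from one minimization problem.

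The idea can be seen in their investment example.

**Example 1.** A manager may stay out of a project or enter it. If she enters, she must later withdraw or complete it. Her payoffs are:

| | *out* | *withdraw* | *complete* |
|---|---|---|---|
| good | 0 | −1 | 2 |
| bad | 0 | −1 | −2 |

We see her withdraw. To fault her, we look for a change of plan that gains at least 1 in each state when she would have withdrawn, and loses nothing in any other case. The change must respect timing: at the entry stage, it cannot depend on whether she would later have withdrawn.

No change meets these targets. The following one minimizes the sum of squared shortfalls, as we check in Section 5.1. Whenever she would have entered, she now stays out with probability 2/7. When she would have withdrawn, she also completes the project with overall probability 1/7. Its shortfalls are:

| | *out* | *withdraw* | *complete* |
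|---|---|---|---|
| good | 0 | 2/7 | 4/7 |
| bad | 0 | 6/7 | 0 |

Rescale this table to sum to one, and read it as a joint distribution of the state and of advice given to the manager one period at a time. Following the advice is optimal, and it leads her to withdraw with probability 2/3. The failed attempt to fault her has produced the information that justifies her.

This works in every finite problem, provided the target is small enough. The first-order condition says that the best change of plan is itself an optimal strategy when the shortfalls are read as information. When the target is small, simply following the advice is optimal too.

The original proof runs through an obedience principle and a lemma for exchanging quantifiers. That lemma rests on Motzkin's transposition theorem, and applying it requires the theorem that a bounded polyhedron is the convex hull of finitely many points. The proof in Section 4 needs none of these four results. Sections 2 and 3 give the definitions, all of which are de Oliveira and Lamba's, and Section 5 discusses the argument and its antecedents.

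## 2 Model and definitions

### 2.1 Notation

Periods are $t=1,\dots,T$, and the sets of states, actions and signals are finite and nonempty. For a sequence $\mathbf x\in X=X_1\times\dots\times X_T$, write $\mathbf x^t=(x_1,\dots,x_t)$.

Stochastic maps $\alpha:X\to\Delta(Y)$ and $\beta:Y\to\Delta(Z)$ compose by $\beta\circ\alpha(z|x)=\sum_y\beta(z|y)\alpha(y|x)$. A map $\alpha$ between sets of sequences is *adapted* if, for every $t$, the distribution of $\mathbf y^t$ under $\alpha(\cdot|\mathbf x)$ depends on $\mathbf x$ only through $\mathbf x^t$. We then denote it by $\alpha^t(\mathbf y^t|\mathbf x^t)$. If $\alpha$ and $\beta$ are adapted, so is $\beta\circ\alpha$, because the probability of $\mathbf z^t$ given $\mathbf x$ is $\sum_{\mathbf y^t}\beta^t(\mathbf z^t|\mathbf y^t)\,\alpha^t(\mathbf y^t|\mathbf x^t)$.

For a vector $v$, let $v^+$ be its coordinatewise positive part. Inequalities between vectors are coordinatewise, and the inner product and norm are Euclidean.

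### 2.2 The model

Fix a set of states $\Omega$, a set of action sequences $A=A_1\times\dots\times A_T$, and an arbitrary utility function $u:A\times\Omega\to\mathbb R$, extended to lotteries by taking expectations.

The state is drawn from a prior $p\in\Delta(\Omega)$. A *sequential information structure* consists of a set of signal sequences $S=S_1\times\dots\times S_T$ and a map $\pi:\Omega\to\Delta(S)$. The agent sees $s_t$ before choosing $a_t$, so a *strategy* is an adapted map $\sigma:S\to\Delta(A)$. A triple $(\sigma,\pi,p)$ induces a joint distribution and an expected payoff,

$$\gamma(\mathbf b,\omega)=p(\omega)\,\sigma\circ\pi(\mathbf b|\omega),\qquad U(\sigma,\pi,p)=\sum_{\mathbf b,\omega}\gamma(\mathbf b,\omega)\,u(\mathbf b,\omega).$$

**Definition 1.** *An action sequence $\mathbf a$ can be* **rationalized** *if, for some triple $(\sigma,\pi,p)$, the strategy $\sigma$ maximizes $U(\cdot,\pi,p)$ and $\mathbf a$ has positive probability under the induced distribution.*

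## 3 Deviation rules and true dominance

A *deviation rule* is an adapted map $D:A\to\Delta(A)$. Its *gain* is the vector $g_D\in\mathbb R^{A\times\Omega}$ given by

$$g_D(\mathbf b,\omega)=u(D(\mathbf b),\omega)-u(\mathbf b,\omega).$$

The gain is affine in $D$, and it is zero for the identity rule $\mathrm{Id}_A$.

**Definition 2.** *A deviation rule $D$* **dominates** *$\mathbf a$ if $g_D\ge0$ and $g_D(\mathbf a,\omega)>0$ for every $\omega$. If such a rule exists, $\mathbf a$ is* **truly dominated**.

We will use two immediate consequences of the definitions.

First, the set $\mathbb D$ of deviation rules consists of the nonnegative arrays $D(\mathbf c|\mathbf b)$ that satisfy certain linear equations: each $D(\cdot|\mathbf b)$ sums to one, and $D$ is adapted. Thus $\mathbb D$ is compact and convex. Moreover, *any affine combination of deviation rules that has nonnegative entries is a deviation rule*.

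Second, if $(\sigma,\pi,p)$ induces $\gamma$ and $D\in\mathbb D$, then $D\circ\sigma$ is a strategy, and

$$U(D\circ\sigma,\pi,p)-U(\sigma,\pi,p)=\gamma\cdot g_D.\tag{1}$$

## 4 The main result

**Theorem 1** (de Oliveira and Lamba). *An action sequence $\mathbf a$ cannot be rationalized if and only if it is truly dominated.*

The "if" direction is their argument. For the converse, we define the shortfalls, show that they put weight on $\mathbf a$, show that no deviation rule gains against them, and read them as an information structure.

### 4.1 Proof of Theorem 1

*The "if" direction: a truly dominated sequence cannot be rationalized.* Suppose $D$ dominates $\mathbf a$, and $(\sigma,\pi,p)$ induces a distribution $\gamma$ under which $\mathbf a$ has positive probability. Then $\gamma\cdot g_D>0$, so $\sigma$ is not optimal by (1).

*The "only if" direction: a sequence that is not truly dominated can be rationalized.* Suppose no rule dominates $\mathbf a$. Let $e\in\mathbb R^{A\times\Omega}$ be the indicator of $\{\mathbf a\}\times\Omega$.

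**Step 1: Minimize the shortfall.** For each integer $n\geq1$, let $D_n$ minimize the continuous function $\|(e/n-g_D)^+\|^2$ over the compact set $\mathbb D$, and put

$$\gamma_n=(e/n-g_{D_n})^+.$$

Then $\gamma_n\ne0$, since otherwise $g_{D_n}\ge e/n$ and $D_n$ would dominate $\mathbf a$.

The function $x\mapsto(x^+)^2$ has derivative $2x^+$. So, as we move from $D_n$ toward any $D\in\mathbb D$, the derivative of the objective at $D_n$ is $-2\gamma_n\cdot(g_D-g_{D_n})$. It cannot be negative, and hence

$$\gamma_n\cdot(g_D-g_{D_n})\le0\qquad\text{for all }D\in\mathbb D.\tag{2}$$

**Step 2: The shortfall puts weight on $\mathbf a$.** Using $x^+x=(x^+)^2$, and then (2) with $D=\mathrm{Id}_A$,

$$0<\|\gamma_n\|^2=\gamma_n\cdot(e/n-g_{D_n})\le\gamma_n\cdot e/n.$$

Thus $\sum_\omega\gamma_n(\mathbf a,\omega)>0$.

**Step 3: For a suitable $n$, no rule gains against the shortfall.** Along a subsequence, $D_n$ converges to some $D^*\in\mathbb D$, and so $g_{D_n}-e/n$ converges to $g_{D^*}$. There are finitely many coordinates, so we can fix $n$ far enough along the subsequence that

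$$D_n\ge\tfrac12D^*,\qquad\text{and}\qquad g_{D_n}-e/n>0\ \text{ wherever }\ g_{D^*}>0.$$

By the second property, $\gamma_n$ vanishes wherever $g_{D^*}$ is positive, so $\gamma_n\cdot g_{D^*}\le0$.

By the first property, for any $E\in\mathbb D$ the affine combination $D=D_n-\tfrac12D^*+\tfrac12E$ has nonnegative entries, so it is a deviation rule. It satisfies $g_D-g_{D_n}=\tfrac12(g_E-g_{D^*})$, and (2) gives

$$\gamma_n\cdot g_E\le\gamma_n\cdot g_{D^*}\le0\qquad\text{for all }E\in\mathbb D.\tag{3}$$

**Step 4: Read the shortfall as information.** Rescale $\gamma_n$ to a probability distribution $\gamma$, and let $p$ be its marginal on $\Omega$. Take $S_t=A_t$ for every $t$, and set $\pi(\mathbf b|\omega)=\gamma(\mathbf b,\omega)/p(\omega)$, choosing $\pi(\cdot|\omega)$ arbitrarily when $p(\omega)=0$.

With these signals, the strategies are exactly the deviation rules, and $(\mathrm{Id}_A,\pi,p)$ induces $\gamma$. By (1) and (3), the strategy $\mathrm{Id}_A$ is optimal. By Step 2, it plays $\mathbf a$ with positive probability. Hence $\mathbf a$ can be rationalized. □

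## 5 Discussion and connections to the literature

### 5.1 Revisiting Example 1

The example fits the product form of Section 2 if we give the manager a payoff-irrelevant second move after *out*. Take $n=1$, and let $D_1$ be the rule from the introduction. Its gains in the good and bad states are $(0,0)$ at *out*, $(5/7,1/7)$ at *withdraw*, and $(-4/7,4/7)$ at *complete*. This gives the table of shortfalls, which rescales to

$$\gamma(\textit{withdraw},\text{good})=\tfrac16,\qquad\gamma(\textit{withdraw},\text{bad})=\tfrac12,\qquad\gamma(\textit{complete},\text{good})=\tfrac13.$$

A manager told to complete knows that the state is good. One told to withdraw gives the good state probability $1/4$, so either move yields $-1$. Entering is therefore worth $\frac13\cdot2-\frac23=0$, the same as staying out. Following the advice is optimal, and so $\gamma\cdot g_D\le0$ for all $D\in\mathbb D$.

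Since $\gamma\cdot g_{D_1}=(5+3-8)/42=0$, condition (2) holds. The objective is convex, so $D_1$ is indeed a minimizer. The resulting information structure is the one that de Oliveira and Lamba [2025, Section 8.2] construct by hand.

The example also shows why the target cannot be arbitrary. Gains are bounded, so with a very large target nearly all of the shortfall would fall on *withdraw*. A manager who is almost sure to be told to withdraw would not enter.

### 5.2 Earlier proofs

Theorem 1 was first circulated by de Oliveira and Lamba in 2019. For $T=1$ it is the lemma of Wald [1949] and Pearce [1984], and Nau and McCardle [1990] give a related alternative for correlated equilibria of static games. Makris and Renou [2023] obtain a counterpart in which information may depend on past actions. They build on a revelation principle for multi-stage games and use Kuhn's theorem to pass to mixtures of pure rules.

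The central difficulty is that the distributions giving $\mathbf a$ positive probability do not form a closed set. Minimax applied to the closure gives only a weak inequality, which the identity rule already satisfies. De Oliveira and Lamba [2025] recover strictness from Motzkin's theorem. One could instead cite Farkas' lemma or strong duality, but the difficulty would then sit inside the cited result.

Here that work is done directly. Step 2 gives positive probability for every $n$, and Step 3 gives exact optimality for one finite $n$. We never take a limit of the distributions, so the weight on $\mathbf a$ is never lost.

### 5.3 Other literature

Several of the ingredients are familiar. Using action recommendations as signals, as in Step 4, goes back to Myerson [1986] and Forges [1986]; see also Bergemann and Morris [2016]. We need only the elementary observation that recommendations are one admissible kind of signal.

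Reading a least-squares residual as a dual solution is the basis of the projection proof of Farkas' lemma; see Dax [1997]. Squared positive parts also drive McShane's [1973] penalty proof of the multiplier rule and the regret matching of Hart and Mas-Colell [2000].

The projection proof minimizes over a cone, and it needs a separate argument that the minimum is attained. Kager [2022] gives a short one, using representations of minimal support. He subtracts a multiple of a limit point from a nearby term of a sequence, and this is the closest precedent we know for Step 3. Our contribution is to minimize over the deviation rules themselves and shrink the target. Attainment is then automatic, and no cone, pure rule or minimal representation is needed.

## 6 Final remarks

The hard direction uses very little about time. It needs only that the deviation rules are the nonnegative solutions of a linear system, form a bounded set, and include the identity. Steps 1 to 3 therefore apply unchanged to any other class of deviations with these properties.

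The proof also says where to find a rationalizing information structure: it is the residual of a convex least-squares problem. It does not say how small the target must be. A useful bound in terms of the payoffs would turn the construction into a single explicit computation.
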